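# The Unbounded Locus and Log-Log Growth of Weak Solutions of the Semistable $J$-Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the unbounded locus of the weak solution of the semistable $J$-equation is a finite union of $J$-null subvarieties. Near this set the solution grows at most like a power of $\log|\log\operatorname{dist}|$. The power is one when the null subvarieties have a common dimension, and this rate is attained in every dimension $n\ge2$. In particular, the solution need not be bounded. When the null locus is a curve, as it is on a surface, boundedness is equivalent to a holonomy condition.

The proof uses two analytic tools: a Bergman regularization on singular subvarieties whose loss in the cone condition is linear, and a Harnack inequality across the null locus.

## 1. Introduction

This paper concerns the weak solution of the semistable $J$-equation on a compact Kähler manifold. We ask where that solution is unbounded, and how fast it tends to $-\infty$ there.

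### 1.1. Smooth solutions and numerical positivity

Fix Kähler forms $\omega\in\alpha$ and $\chi\in\beta$ on a compact connected manifold $X$ of dimension $n\ge2$. Put $dd^c=i\partial\bar\partial$ and $\omega_v=\omega+dd^cv$. The $J$-equation of Donaldson [9] and X. X. Chen [2] is
$$\operatorname{tr}_{\omega_u}\chi=c,\qquad c=n\,\beta\cdot\alpha^{n-1}/\alpha^n.$$
Song–Weinkove [21] characterized its smooth solvability by a cone condition. For an irreducible subvariety $V$ of dimension $q\ge1$, let
$$\mathcal J(V)=(c\,\alpha^q-q\,\beta\cdot\alpha^{q-1})\cdot[V].$$
Lejmi–Székelyhidi [15] conjectured that a smooth solution exists exactly when $\mathcal J(V)>0$ for all $V\ne X$. This was established by G. Chen [1], Datar–Pingali [6] and Song [20].

### 1.2. The weak solution along the null locus

From now on $(\alpha,\beta)$ is *$J$-semistable*, that is, $\mathcal J\ge0$. A proper subvariety with $\mathcal J(V)=0$ is *null*, and $\operatorname{Null}_J$ denotes the union of these. Murakami [18] constructed a unique admissible weak solution $u$ with $\sup_Xu=0$.

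Fang–Ma [11, Theorem 1.1 and Remark 5.3] proved that $\operatorname{Null}_J$ is analytic, that $u$ is a smooth solution off it, and that $u$ is not $C^2$ near any of its points. They left open what the unbounded locus of $u$ is, and when $u$ is bounded.

For an analytic set $Y$, write
$$d_Y=\min\{\operatorname{dist}(\cdot,Y),e^{-e}\},\qquad\rho_Y=-\log d_Y,\qquad\ell_Y=\log\rho_Y\ge1,$$
with $d_\varnothing=e^{-e}$.

**Theorem 1.1.** *The set $Z_\infty=\{u=-\infty\}$ is a finite, possibly empty, union of null subvarieties. Let $k\le n-1$ be the number of distinct dimensions of null subvarieties contained in $Z_\infty$. Then*
$$-C\,\ell_{Z_\infty}^{\,k}\le u\le0\quad\text{on }X\setminus Z_\infty.$$

Thus $Z_\infty$ is the unbounded locus, and $u$ is bounded if and only if it is finite at some point of each null subvariety.

Suppose next that $\dim\operatorname{Null}_J=1$. Let $Y$ be a connected component, with normalization $f:\bigsqcup M_i\to Y$. There is a smooth function $g$ on $\bigsqcup M_i$ with
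$$f^*\omega+dd^cg=f^*\chi/c,\tag{1.1}$$
unique up to a constant on each $M_i$. We say that $Y$ has *trivial holonomy* if these constants can be chosen so that $g$ descends to $Y$. This depends only on $c\alpha-\beta$, and it is automatic when the dual graph of $Y$ has no cycle.

**Theorem 1.2.** *Let $\dim\operatorname{Null}_J=1$ and let $Y$ be a connected component. If $Y$ has trivial holonomy, then $u$ is bounded near $Y$. Otherwise*
$$-C\,\ell_Y\le u\le-C^{-1}\ell_Y+C\quad\text{near }Y.$$

Both cases occur, with identical intersection numbers (Example 7.1). For every $n\ge2$ there are pairs with $k=1$ that attain the rate in Theorem 1.1 (Example 7.2).

**Corollary 1.3.** *Every smooth solution of the $J$-flow $\dot\varphi=c-\operatorname{tr}_{\omega_\varphi}\chi$ satisfies $\|\varphi(t)\|_{L^\infty}\le C(\log t)^k$ for $t\ge3$.*

Two questions remain. We do not know whether the exponent can be lowered when $k\ge2$. When $\dim\operatorname{Null}_J\ge2$, we give no explicit rule deciding which null subvarieties lie in $Z_\infty$.

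### 1.3. Relation to recent work

Boundedness is known when a smooth form in $\alpha$ satisfies the closed cone condition. This is due to Fang–Lai–Song–Weinkove [10] on surfaces and to Fu–Zhang [13] in general. It also holds in [11, Example 7.2], where no such form exists.

Liu proved that there are finitely many null subvarieties [16]. In [17] he treated unstable pairs, and proved smooth convergence of the $J$-flow off an analytic set. Fu–Li–Zhang–Zhang [12] extended [11] to Hessian type equations, and showed that $u$ differs from an admissible envelope by a bounded function.

The strongest general lower bound we can extract from these works is $u\ge-\varepsilon\rho_{\operatorname{Null}_J}-C_\varepsilon$ for each $\varepsilon>0$. Theorem 1.1 replaces the logarithm by a power of the iterated logarithm, and replaces the null locus by the exact unbounded locus.

We borrow several ideas.

- Liu [17] discovered that Demailly's Bergman approximation [8] preserves inverse-trace bounds. Our uniqueness argument in Section 5 also follows his.
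- The excision in Theorem 4.2 is that of [11], modelled on Collins–Tosatti [5]. Analyticity of the intermediate null loci is in [12].
- The cusp in Proposition 4.3 generalizes the one in [11, Example 7.2].
- The duality in Proposition 4.1 is in the spirit of Chiose [4].
- Example 7.1 is a nodal version of Zariski's classical example. Non-unitary flat bundles on nodal curves appear in Koike's work on semipositivity [14].

### 1.4. Ideas of the proof

We interpolate between $0$ and $u$ by envelopes $0=\phi_0\ge\phi_1\ge\dots\ge\phi_{n-1}$, where $\phi_p$ obeys the cone condition on $p$-planes only. The passage from $\phi_{p-1}$ to $\phi_p$ has three steps.

First, a null subvariety of dimension $p$ carries a unique solution of its own $J$-equation, and that solution is bounded below by $\phi_{p-1}-C$.

Second, these solutions need not agree where branches meet. If we allow an error $1/m$ in the cone condition, they can be joined on a tube of radius roughly $e^{-m}$. A strict barrier removes the error. Summing over dyadic $m$ costs one factor of $\log|\log\operatorname{dist}|$.

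Third, a Harnack inequality shows that $\phi_p$ stays bounded near the points of the null locus where it is finite.

### 1.5. Organization of the paper

Section 2 sets up notation. Section 3 regularizes and extends subsolutions given on subvarieties. Section 4 constructs barriers, and Section 5 solves the equation on null subvarieties. Theorem 1.1 and Corollary 1.3 are proved in Section 6. Section 7 contains Theorem 1.2 and the examples.

## 2. Conventions, subsolutions, and envelopes

Constants $C$ may change from line to line. Since $d_Y\le e^{-e}$, constant factors can be absorbed into powers of $d_Y$.

### 2.1. Operators and subsolutions

Let $A>0$ be a Hermitian form on a $q$-dimensional tangent space. Let $\mu_1\ge\dots\ge\mu_q$ be the eigenvalues of $\chi$ with respect to $A$. For $p\ge1$ set
$$P_p(A)=\sum_{i\le\min(p,q)}\mu_i=\max\{\operatorname{tr}_A\sigma:0\le\sigma\le\chi,\ \operatorname{rank}\sigma\le p\},\qquad Q=P_q.\tag{2.1}$$
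We put $P_p(A)=+\infty$ if $A$ is not positive. These operators are convex, decreasing and homogeneous of degree $-1$. They do not increase under restriction to a subspace. If $P_p(A)\le b$, then $A\ge\chi/b$, so
$$P_p(A-s\chi)\le b/(1-sb)\qquad(0\le s<1/b).\tag{2.2}$$

For a closed positive current $T$, the inequality $P_p(T)\le b$ refers to the absolutely continuous part $T_{\rm ac}$ and is meant almost everywhere. An $\omega$-psh function $v$ is a *$P_p$-subsolution* if $P_p(\omega_v)\le c$. It is *strict* if $P_p(\omega_v)\le c-\eta$ for some $\eta>0$. A subsolution on a subvariety $V$ means one on $V_{\rm reg}$ that is bounded above.

**Lemma 2.1.**

1. *If $T_j\to T$ weakly, $P_p(T_j)\le g_j$, and $g_j\to g$ weak-$*$ in $L^\infty$, then $P_p(T)\le g$.*
2. *For constant $b$, the condition $P_p(\omega_v)\le b$ is preserved by maxima and by regularized suprema of families bounded above. It is also preserved by restriction to a connected submanifold on which $v\not\equiv-\infty$.*
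3. *It extends across a proper analytic set near which $v$ is bounded above.*

*Proof.* In a unitary frame, $P_p$ is a countable supremum of affine functions $a-\langle B,\cdot\rangle$ with $B\ge0$. The singular part of $T$ is positive. Hence $P_p(T)\le g$ is equivalent to the inequalities of measures $\langle B,T\rangle\ge a-g$. This proves (1).

It also shows that mollified local potentials satisfy $P_p\le b$ pointwise, relative to any constant form $\chi_0\le\chi$. Regularized maxima and restrictions of these smooth functions satisfy the same bound. Passing to the limit and shrinking the chart gives (2), with Choquet's lemma for suprema. Part (3) is the extension theorem for psh functions. Compare [11, Lemmas 2.8 and 2.9]. ∎

The weak solution $u$ is a $Q$-subsolution. Set $\phi_0=0$. For $1\le p\le n-1$, let $\phi_p$ be the largest nonpositive $P_p$-subsolution on $X$. Then
$$0=\phi_0\ge\phi_1\ge\dots\ge\phi_{n-1}\ge u.$$

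### 2.2. Analytic sets

Given an analytic set $Y$, let $F_Y$ be a small multiple of $\sum_j\vartheta_j^2|f_j|^2$. Here $f_j$ is a vector of local generators of the reduced ideal of $Y$, and the $\vartheta_j\ge0$ are cutoffs with $\sum\vartheta_j^2=1$. Then
$$d_Y^C\le F_Y\le d_Y^2,\qquad dd^c\log F_Y\ge-C\chi,\qquad dd^cF_Y(\xi,\bar\xi)\ge d_{Y_{\rm sing}}^C|\xi^\perp|^2\ \text{ on }Y_{\rm reg},\tag{2.3}$$
where $\xi^\perp$ is the normal component of $\xi$. The second bound is standard [8]. The lower bounds in the first and third are Łojasiewicz's inequality, applied to $f_j$ and to the minors of $df_j$. We also use its consequence $\max(d_Y,d_{Y'})\ge d_{Y\cap Y'}^C$.

For an irreducible $V$ of dimension $q\ge1$, fix an embedded resolution $\pi:\widetilde X\to X$ that is an isomorphism off $V_{\rm sing}$. Let $M$ be the strict transform. We allow $V=X$, and we omit pullbacks from the notation.

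By Łojasiewicz's inequality, the derivatives of $\pi^{-1}$ of order at most three are bounded by $d_{V_{\rm sing}}^{-C}$. The squared norm of a section of a suitable exceptional divisor gives a smooth function $G$ on $M$ and a Kähler form $\varpi$ with
$$d_{V_{\rm sing}}^C\le G\le1,\qquad C_0\,\omega+dd^c\log G\ge\varpi.\tag{2.4}$$

### 2.3. Smooth approximation

By [11, Theorem 3.1], for every $\varepsilon>0$ the class $(1+\varepsilon)\alpha$ contains a Kähler form with $Q<c$. Consequently the class of
$$\theta_\varepsilon=(1+\varepsilon)\omega+\varepsilon\varpi$$
on $M$ contains a Kähler form with $Q<c$ relative to $\chi_\varepsilon=\chi+\varepsilon'\varpi$, for some $0<\varepsilon'\le\varepsilon^2$. In particular,
$$0<D_\varepsilon:=\int_M(c\,\theta_\varepsilon^q-q\,\chi_\varepsilon\wedge\theta_\varepsilon^{q-1})\longrightarrow\mathcal J(V).$$
Note that $\mathcal J(X)=0$.

G. Chen's theorem [1, Theorem 1.14] now gives the following. For every smooth $h>-\frac1{2q}c^{1-q}$ with $\int_Mh\chi_\varepsilon^q=D_\varepsilon$, there is a Kähler form $\omega_\varepsilon\in[\theta_\varepsilon]$ with
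$$\operatorname{tr}_{\omega_\varepsilon}\chi_\varepsilon+h\,\frac{\chi_\varepsilon^q}{\omega_\varepsilon^q}=c,\qquad\mu_1+\dots+\mu_{q-1}<c,\tag{2.5}$$
where the $\mu_i$ are the eigenvalues of $\chi_\varepsilon$ with respect to $\omega_\varepsilon$. For $q=1$ this equation is linear.

## 3. Regularizing and extending subsolutions

The results of this section turn an arbitrary subsolution on $V$ into a smooth approximate subsolution on an explicit neighborhood. It is essential that the loss be $O(1/m)$ while derivatives grow only exponentially in $m$.

Fix an analytic set $\Sigma\subset X$ that contains $V_{\rm sing}$ but not $V$.

**Theorem 3.1.** *There is $C=C(V,\Sigma)$ with the following property. Let $m\ge C$ be real, let $b\le c$, and let $w\le0$ satisfy $P_p(\omega_w)\le b$ on $V_{\rm reg}$. Then there is a smooth $\tau\ge0$ on $X\setminus\Sigma$ such that:*

- *(a) $\tau\le e^{-m}d_\Sigma$, and $|\nabla^i\tau|\le d_\Sigma^{-C}$ for $i\le3$;*
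- *(b) $\tau\ge e^{m(w-C)}d_\Sigma^C$ on $V\setminus\Sigma$;*
- *(c) $P_p\big((\omega+\frac1mdd^c\log\tau)|_V\big)\le b+C/m$ on $V\cap\{\tau>0\}$;*
- *(d) $Z=\Sigma\cup(V\cap\{\tau=0\})$ is analytic, does not contain $V$, and $\tau\ge d_Z^{C'}$ on $V\setminus\Sigma$, where $C'$ may depend on $m$ and $w$.*

*If $V=X$ and $\Sigma=\varnothing$, then also $\tau\ge e^{-Cm}\big(\int_Xe^{-mw}\chi^n\big)^{-1}$.*

*Proof.* We may assume $p\le q$. Extend $w$ to $M$, and put $T=\omega_w$.

We use Hörmander's estimate in Demailly's form [7, Théorème 5.1]. On a weakly pseudoconvex Kähler $q$-fold with a strictly psh weight $\varphi$, a $\bar\partial$-closed $(q,1)$-form $\xi$ equals $\bar\partial\sigma$ for some $\sigma$ with
$$\int|\sigma|^2e^{-\varphi}\le\int|\xi|^2_{(dd^c\varphi)_{\rm ac}}e^{-\varphi},$$
whenever the right side is finite.

*Step 1. Local kernels.* Choose coordinate balls $B_j'\Subset B_j$ such that the $B_j'$ cover $X$ and $\omega=dd^ch_j$ near $\overline{B_j}$. The manifold $\Omega_j=M\cap\pi^{-1}(B_j)$ is weakly pseudoconvex. For a large fixed $A$, put
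$$\varphi_j=(m+AC_0)h_j+mw+A\log G,\qquad\text{so that}\quad dd^c\varphi_j\ge mT+A\varpi.$$
Let $K_j$ be the Bergman kernel of holomorphic $q$-forms on $\Omega_j$ with weight $e^{-\varphi_j}$, and set
$$E_j=e^{-(m+AC_0)h_j}K_j/\varpi^q.$$
Since $\varphi_j\le Cm$, Cauchy's estimates bound the $C^3$ norm of $E_j$ over $B_j'$ by $e^{Cm}$.

For $x\in M$ over $B_j'$, define $E_{\rm loc}(x)$ in the same way, using a small coordinate ball $D_x\subset M$ of fixed radius centered at $x$. It does not depend on $j$, because the differences $h_j-h_{j'}$ are pluriharmonic. We claim
$$C^{-1}E_{\rm loc}(x)\le E_j(x)\le E_{\rm loc}(x).\tag{3.1}$$
The second inequality is clear. For the first, take a holomorphic form $\sigma$ on $D_x$ and a cutoff $\vartheta$ equal to one near $x$. Solve $\bar\partial\sigma'=\bar\partial\vartheta\wedge\sigma$ on $\Omega_j$ with weight $\varphi_j+q\vartheta\log|z-x|^2$. The curvature of this weight is at least $\varpi$ if $A$ is large. Then $\vartheta\sigma-\sigma'$ is holomorphic, equals $\sigma$ at $x$, and has norm at most $C\|\sigma\|$. This proves (3.1).

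The Ohsawa–Takegoshi theorem [19], applied to the point $x\in D_x$, gives
$$E_{\rm loc}\ge C^{-1}e^{mw}G^A.\tag{3.2}$$

*Step 2. The inverse trace.* Let $x$ lie over $B_j'\setminus\Sigma$, with $K_j(x)>0$. Let $e$ be a unit form orthogonal to all forms vanishing at $x$. Then $d\nu=|e|^2e^{-\varphi_j}$ is a probability measure. Put $\Theta=dd^c\log K_j(x)$.

Let $\zeta$ be a bounded holomorphic function on $\Omega_j$ with $\zeta(x)=0$. We claim
$$|d\zeta(x)|_\Theta^2\le\int|\zeta|^2\,d\nu\le\frac1m\int|d\zeta|^2_{T_{\rm ac}}\,d\nu.\tag{3.3}$$
Complete $e$ and $\zeta e/\|\zeta e\|$ to an orthonormal basis. This gives $\Theta\ge i\,d\zeta\wedge d\bar\zeta/\|\zeta e\|^2$, which shows that $\Theta>0$ and proves the first inequality. Next, $\langle\sigma,\bar\zeta e\rangle=\langle\zeta\sigma,e\rangle=0$ for every holomorphic $\sigma$. So $\bar\zeta e$ is the minimal solution of its own $\bar\partial$-equation, and Hörmander's estimate gives the second inequality.

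Apply (3.3) to the coordinates $z$ of $B_j$. Since $T\ge\chi/c$, we get
$$\int|z-z(x)|^2\,d\nu\le C/m.$$
Because $\chi$ is Kähler, there are quadratic polynomials $\zeta_1,\dots,\zeta_n$ in $z$, vanishing at $x$, with
$$\sum_{a}i\,d\zeta_a\wedge d\bar\zeta_a=\chi+O(|z-z(x)|^2)\quad\text{on }B_j.$$
After a unitary change, $P_p(\Theta)=\sum_{a\le p}|d\zeta_a(x)|_\Theta^2$. Now (2.1) and (3.3) yield
$$P_p(\Theta/m)\le b\int\big(1+C|z-z(x)|^2\big)\,d\nu\le b+C/m.\tag{3.4}$$

*Step 3. Gluing.* Take cutoffs $\vartheta_j\ge0$ supported in $B_j'$ with $\sum\vartheta_j^2=1$. Put $E=\sum\vartheta_j^2E_j$ and $\lambda_j=\vartheta_j^2E_j/E$. By (3.1), $\lambda_j\le C\vartheta_j^2$. Also $\vartheta_j^2dd^c\log\vartheta_j^2\ge-C\chi$. Convexity of $\log\sum e^{t_j}$ therefore gives
$$m\omega+dd^c\log E\ge\sum_j\lambda_j\,dd^c\log K_j-C\omega-C\varpi.$$
By (2.4), multiplying $E$ by a fixed integer power of $G$ removes the term $C\varpi$. Extend the product to a function $\widetilde E\ge0$ on $\widetilde X$, using a fixed smooth retraction and cutoff. Define
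$$\tau=e^{-C_1m}F_\Sigma\cdot\widetilde E\circ\pi^{-1}$$
with $C_1$ large.

Property (a) follows from Step 1, and (b) from (3.1) and (3.2). Property (c) follows from (3.4), convexity, (2.2) and (2.3). Locally, $E$ is comparable to a sum of squared moduli of holomorphic functions. So (d) follows from Remmert's theorem and Łojasiewicz's inequality. For the last assertion, test $E_{\rm loc}$ with a constant form. ∎

**Proposition 3.2.** *Let $V\ne X$. There is $L$ such that for every sufficiently large $N$, both independent of $m$ and $w$, the function*
$$\Phi=\tfrac1m\log\tau+\tau^{-L}F_V\quad\text{on}\quad\mathcal U=\{x\notin\Sigma:\operatorname{dist}(x,V)<\tau(x)^N\}$$
*satisfies $P_p(\omega_\Phi)\le b+C/m$ and $0\le\Phi-\frac1m\log\tau\le1$. For $y\in V\setminus Z$, the ball $B(y,\tau(y)^{N+1})$ lies in $\mathcal U$, and $\tau\ge\tau(y)/2$ on it.*

*Proof.* By (a), near a point where $\tau=t>0$, the derivatives of $\tau$ up to order three are at most $t^{-C}$. Hence $\tau$ varies by less than $t/2$ on the ball of radius $t^{N-1}$. This gives the last assertion, and the bound on $\Phi$ follows from (2.3).

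Let $y\in V\setminus Z$ and $t=\tau(y)$. The form $H=\omega+\frac1mdd^c\log\tau$ has norm at most $t^{-C}$ at $y$. Since $F_V$ and $dF_V$ vanish at $y$, (2.3) gives
$$\omega_\Phi(y)\ge H+t^{C-L}|\xi^\perp|^2.$$
For $L$ large, Cauchy–Schwarz yields
$$\omega_\Phi(y)\ge(H|_{T_yV}-t\chi)\oplus t^{-1}\chi|_{(T_yV)^\perp}.$$
The third derivatives of $\Phi$ near $y$ are bounded by a power of $1/t$ that does not depend on $N$. So, for $N$ large, $\omega_\Phi$ and $\chi$ vary by at most $t\chi$ on $B(y,t^{N-1})$. These balls cover $\mathcal U$. Since $t\le e^{-m}$, the claim follows from (c) and (2.2). ∎

## 4. Barriers for the intermediate cone conditions

We first find strict subsolutions on subvarieties. We then use them to reduce the pole set of a global $P_p$-barrier.

**Proposition 4.1.** *Let $V$ be irreducible of dimension $q$. If $q\ge2$, then $V$ carries a strict $P_{q-1}$-subsolution. If $\mathcal J(V)>0$, it carries a strict $Q$-subsolution.*

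*Proof.* In the first case put $P=P_{q-1}$ and $\kappa=\frac1{4q}c^{1-q}$. In the second put $P=Q$ and $\kappa=0$.

Let $\nu$ be a smooth probability measure on $M$. Solve (2.5) with
$$h\chi_\varepsilon^q=a_\varepsilon\nu-\kappa\chi_\varepsilon^q,\qquad a_\varepsilon=D_\varepsilon+\kappa\int_M\chi_\varepsilon^q.$$
Since $\kappa\mu_1\cdots\mu_q\le\mu_q$, in both cases
$$P(\omega_\varepsilon)+a_\varepsilon\,\nu/\omega_\varepsilon^q\le c.$$
By Cauchy–Schwarz,
$$\int P(\omega_\varepsilon)\,d\nu\le c-a_\varepsilon\Big/\int_M\theta_\varepsilon^q.$$
The last quotient tends to a number $\eta>0$ independent of $\nu$.

Let $\mathcal G$ be the set of functions $0\le g\le c$ in $L^\infty(M)$ such that $P(T)\le g$ for some closed positive $T\in[\omega]$. By Lemma 2.1(1), $\mathcal G$ is weak-$*$ compact, and it is convex. Letting $\varepsilon\to0$ above shows that $\min_{g\in\mathcal G}\int g\,d\nu\le c-\eta$. By density, this holds for every absolutely continuous probability measure $\nu$. By the Hahn–Banach theorem, $\mathcal G$ meets the closed convex set $\{g\le c-\eta\}$. ∎

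**Theorem 4.2.** *There are analytic sets $\varnothing=\mathcal N_0\subset\mathcal N_1\subset\dots\subset\mathcal N_{n-1}$ with the following properties for $p\ge1$. Each irreducible component of $\mathcal N_p$ is null and has dimension at most $p$. There is a strict $P_p$-subsolution $\psi_p$ on $X$ with*
$$-C\rho_{\mathcal N_p}\le\psi_p\le0.$$

*Proof.* Consider the proper analytic sets $Z$ for which some strict $P_p$-subsolution $\psi\le0$ satisfies $\psi\ge-C\rho_Z$. Such sets exist by Proposition 4.1 and Theorem 3.1 with $V=X$. Taking maxima shows that the family is closed under finite intersections. So it has a least element $\mathcal N_p$, with barrier $\psi_p$. These sets increase with $p$.

Let $V$ be a component of $\mathcal N_p$, of dimension $q$. If $q=0$, we can remove it by taking the maximum of $\psi_p$ with $K|z|^2-K'$ on a small ball, for suitable large $K$ and $K'$. So $q\ge1$.

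Suppose that $q>p$ or $\mathcal J(V)>0$. Then Proposition 4.1 gives a strict $P_p$-subsolution on $V$. Let $\Sigma$ be the union of $V_{\rm sing}$ and the other components of $\mathcal N_p$. Theorem 3.1 and Proposition 3.2, with one large $m$, give a strict subsolution $\Phi$ on $\mathcal U$ and a set $Z\subsetneq\mathcal N_p$.

By Section 2.3, for each small $t>0$ there is a smooth $v_t$ such that $\psi=t\psi_p+(1-t)v_t$ is strict. On the collar $\{\tau^N/2\le\operatorname{dist}(\cdot,V)<\tau^N\}$ we have $d_{\mathcal N_p}\ge\tau^N/2$, because $\tau\le d_\Sigma$. For $t$ small, therefore,
$$\psi\ge CtN\log\tau-C_t\ge\Phi-K$$
on the collar, for some constant $K$. Replace $\psi$ by $\max(\psi,\Phi-K)$ on $\mathcal U$. The result is a strict subsolution on $X\setminus Z$ that is bounded above, and so it extends to $X$.

Let $C_1$ be large. Where $d_V<d_Z^{C_1}$, Theorem 3.1(d) and Proposition 3.2 give $\Phi\ge-C\rho_Z$. Elsewhere $d_{\mathcal N_p}\ge d_Z^{C_1}$, so $\psi\ge-C\rho_Z$. This contradicts the minimality of $\mathcal N_p$. ∎

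Near a set of dimension $p$, the condition on $p$-planes can be upgraded to the full condition at bounded cost.

**Proposition 4.3.** *Let $0\le p\le n-1$, and let $Y\supset\mathcal N_p$ be analytic of dimension at most $p$. For small $r$, there is a $Q$-subsolution $\phi'$ on $\{d_Y<r\}$ with $\phi_p\le\phi'\le\phi_p+1$.*

*Proof.* For $p=0$, take $K|z|^2$ near each point of $Y$. Now let $p\ge1$. Put $Y_0=Y$, $Y_{i+1}=(Y_i)_{\rm sing}$ and $F_i=F_{Y_i}$. Set $h=\sum_{i\le p}\sqrt{F_i}$. Off $Y$,
$$dd^c\sqrt{F_i}=\tfrac14\sqrt{F_i}\,dd^c\log F_i+\frac{dd^cF_i}{4\sqrt{F_i}}.$$
By (2.3), for $C$ large the form $H=dd^ch+C\chi$ is semipositive and dominates each $dd^cF_i/(4\sqrt{F_i})$.

Fix a large $N$. For $x\notin Y$ close to $Y$, let $i$ be the first index with $d_{Y_i}(x)\le d_{Y_{i+1}}(x)^N$. Such an index exists because $Y_{p+1}=\varnothing$, and $d_{Y_i}(x)\le d_Y(x)^{N^{-n}}$.

Apply (2.3) at a nearest point of $Y_i$. Since $dd^cF_i$ is Lipschitz, we obtain $dd^cF_i(x)\ge4d_{Y_i}^{1/2}\chi$ on a subspace of dimension $n-p$. As $\sqrt{F_i}\le d_{Y_i}$, the form $H$ has $n-p$ eigenvalues at least $d_Y^{-\kappa}$, where $\kappa=N^{-n}/2$.

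For small $\varepsilon>0$, put $\psi=\psi_p+\varepsilon(h-\sup h)$. By (2.2), almost everywhere $\omega_\psi=A+\varepsilon H$ with $P_p(A)\le c-\eta$, for some $\eta>0$. In particular, $-C\rho_Y\le\psi\le\phi_p$. For $0<t\le1$, the function $v_t=(1-t)\phi_p+t\psi$ satisfies, near $Y$,
$$Q(\omega_{v_t})\le c-t\eta+\frac{n\,d_Y^\kappa}{t\varepsilon}.\tag{4.1}$$
Define
$$\phi'=\sup_{0<t\le1}\big(v_t+2\sqrt t-t\big)=\phi_p+\frac1{1+\phi_p-\psi}.$$
The supremum is attained at $t=(1+\phi_p-\psi)^{-2}\ge(C\rho_Y)^{-2}$. For such $t$, the right side of (4.1) is less than $c$ once $d_Y$ is small. Lemma 2.1 completes the proof. ∎

## 5. The equation on a null subvariety

**Theorem 5.1.** *Let $V$ be a null subvariety of dimension $q$, or let $V=X$. Up to an additive constant, $V$ carries exactly one $Q$-subsolution $u_V$. It satisfies*
$$u_V\ge\phi_{q-1}-C\quad\text{on }V_{\rm reg}.$$

For $V=X$, uniqueness is due to [17, 18], and the lower bound is a form of [12, Theorem 1.2]. We need the statement for singular $V$.

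*Proof.* If $q=1$, a subsolution must solve (1.1), since $\omega-\chi/c$ has degree zero on $M$. The theorem follows in that case. Let $q\ge2$.

Solve (2.5) with the constant $h=h_\varepsilon=D_\varepsilon/\int\chi_\varepsilon^q$, which tends to $0$. Write $\omega_\varepsilon=\theta_\varepsilon+dd^cw_\varepsilon$ with $\sup w_\varepsilon=0$.

*Step 1. Existence.* Apply Theorem 3.1 to a strict $P_{q-1}$-subsolution on $V$, with $\Sigma=V_{\rm sing}$ and $m$ large. For small $a>0$, the function $\psi=\frac1m\log\tau+a\log G\le0$ on $M$ is smooth off $\pi^{-1}(Z)$ and tends to $-\infty$ along it. Moreover,
$$\omega_\psi\ge a\varpi,\qquad P_{q-1}(\omega_\psi)\le c-\eta.$$

We bound $W=w_\varepsilon-\psi$ from below by the Alexandrov argument of [22]. Take a unit coordinate ball centered at a minimum point $x_0$ of $W$, and a small fixed $\delta>0$. Let $\mathcal C$ be the set where $W+\delta|z|^2$ has a supporting affine function of slope less than $\delta/2$. The gradient maps $\mathcal C$ onto the ball of radius $\delta/2$, and $W\le W(x_0)+\delta$ on $\mathcal C$.

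On $\mathcal C$ we have $\omega_\varepsilon\ge\omega_\psi-\delta\,dd^c|z|^2$. Hence $\mu_1+\dots+\mu_{q-1}\le c-\eta/2$ for small $\varepsilon$. Equation (2.5) then gives
$$\mu_q(1+h_\varepsilon c^{q-1})\ge\eta/2,$$
so $\omega_\varepsilon\le C\varpi$ on $\mathcal C$. There the real Hessian of $W+\delta|z|^2$ is semipositive with bounded trace. By the area formula, $\mathcal C$ has measure at least $C^{-1}$. Since $w_\varepsilon\le W$ and $\|w_\varepsilon\|_{L^1}\le C$, we get $W(x_0)\ge-C$.

An $L^1$ limit $u_V$ of the $w_\varepsilon$ is therefore a $Q$-subsolution with $u_V\ge\psi-C$. In particular, it is locally bounded on $V\setminus Z$.

*Step 2. Uniqueness.* Let $w$ be any $Q$-subsolution. Put $T_\varepsilon=\theta_\varepsilon+dd^cw$ and
$$\mathcal F(A)=\operatorname{tr}_A\chi_\varepsilon+h_\varepsilon\chi_\varepsilon^q/A^q.$$
This operator is convex and decreasing. Since $\varepsilon'\le\varepsilon^2$, we have $\mathcal F(T_{\varepsilon,\rm ac})\le Q(\omega_w)+o(1)$ uniformly.

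Differentiating $(c-\mathcal F(A))A^q$ at $\omega_\varepsilon$ gives $-D\mathcal F(\xi)\,\omega_\varepsilon^q=\xi\wedge\Omega$, where
$$\Omega=qc\,\omega_\varepsilon^{q-1}-q(q-1)\chi_\varepsilon\wedge\omega_\varepsilon^{q-2}$$
is closed and positive. By convexity and $\omega_\varepsilon\ge\chi/c$,
$$0=\int(T_\varepsilon-\omega_\varepsilon)\wedge\Omega\ge\int\big(c-\mathcal F(T_{\varepsilon,\rm ac})\big)\omega_\varepsilon^q\ge c^{-q}\int\big(c-Q(\omega_w)\big)\chi^q-o(1).$$
So every subsolution has $Q(\omega_w)=c$ almost everywhere.

Let $w_1,w_2$ be two subsolutions. Put $w=\log(e^{w_1}+e^{w_2})$ and $\lambda_i=e^{w_i-w}$. Mollification and Fatou's lemma give, for the absolutely continuous parts,
$$\omega_w\ge\lambda_1\omega_{w_1}+\lambda_2\omega_{w_2}+\lambda_1\lambda_2\,i\partial(w_1-w_2)\wedge\bar\partial(w_1-w_2).$$
Thus $w$ is a subsolution, and $Q(\omega_w)<c$ almost everywhere on $\{d(w_1-w_2)\ne0\}$. That set must have measure zero. Since $w_1-w_2\in W^{1,1}(M)$, it is constant.

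*Step 3. The lower bound.* Apply Proposition 4.3 with $p=q-1$, $Y=Z\cup\mathcal N_{q-1}$ and $r$ small. The function $u_V$ is bounded on $V\cap\{d_Y\ge r/2\}$. So for $K$ large, replacing $u_V$ by $\max(u_V,\phi'-K)$ on $V\cap\{d_Y<r\}$ gives a subsolution that agrees with $u_V$ on an open set. By Step 2 it equals $u_V$. Hence $u_V\ge\phi_{q-1}-C$. ∎

## 6. Growth estimates

We now compare $\phi_p$ with $\phi_{p-1}$, first away from $\mathcal N_p$ and then across it. Throughout, $1\le p\le n-1$.

### 6.1. Summation over scales

**Lemma 6.1.** *Let $Y$ be analytic, with $\psi_p\ge-C\rho_Y$ near $Y$. Let $\phi\le0$ be a function that is finite off $Y$. Suppose that for all $j\ge j_0$ we have numbers with $R_j+1\le R_{j+1}\le4R_j$, and functions $v_j$ on $\{\rho_Y>R_j\}\setminus Y$, such that*
$$P_p(\omega_{v_j})\le c+C2^{-j},\qquad|v_j-\phi|\le\Lambda_j:=2^{-j}R_j.$$
*Then, for large $j$,*
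$$\phi_p\ge\phi-C-C\sum_{i=j_0}^j\Lambda_i\quad\text{on }\{R_j<\rho_Y\le R_{j+1}\}.$$

*Proof.* Put $t_j=C_12^{-j}$ with $C_1$ large, and increase $j_0$ so that $t_j\le1$. Then
$$b_j=(1-t_j)v_j+t_j\psi_p-K_j$$
is a subsolution for any constant $K_j$. On the collar $\{R_j<\rho_Y<R_j+1\}$ we have $t_j|\psi_p|\le C\Lambda_j$. Since $\phi\le0$ and $\Lambda_{j-1}\le2\Lambda_j$,
$$b_j-b_{j-1}\le C\Lambda_j-(K_j-K_{j-1})$$
on this collar.

Choose $K_{j_0}$ so large that $b_{j_0}\le0$, and $b_{j_0}\le\psi_p$ on its collar. Then set $K_j=K_{j-1}+C_2\Lambda_j$ with $C_2$ large. Each $b_j$ is nonpositive and is dominated on its collar by the preceding function.

At each point off $Y$, take the maximum of $\psi_p$ and the finitely many $b_j$ defined there. This is a nonpositive subsolution on $X\setminus Y$, and hence on $X$. Thus $\phi_p\ge b_j$. Finally, $b_j\ge\phi-C\Lambda_j-K_j$ where $\rho_Y\le R_{j+1}$. ∎

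### 6.2. Joining the intrinsic solutions

We use the elementary inequality
$$\ell_Y^k\le\varepsilon\rho_Y/m+C_\varepsilon(\log m)^k\qquad(m\ge3,\ \varepsilon>0).\tag{6.1}$$

**Proposition 6.2.** *If $\phi_{p-1}\ge-C\ell_{\mathcal N_{p-1}}^k$ for some $k\ge0$, then $\phi_p\ge-C\ell_{\mathcal N_p}^{k+1}$.*

*Proof.* Let $V_i$ be the $p$-dimensional components of $\mathcal N_p$. Let $\Sigma$ be the union of $\mathcal N_{p-1}$, $(\mathcal N_p)_{\rm sing}$ and the other components. Then $\dim\Sigma\le p-1$. Proposition 4.3 gives a $Q$-subsolution $\phi'$ on $\{d_\Sigma<r\}$ with $\phi_{p-1}\le\phi'\le\phi_{p-1}+1$.

Normalize $u_{V_i}\le0$. By Theorem 5.1, $u_{V_i}\ge-C\ell_\Sigma^k$. Apply Theorem 3.1 and Proposition 3.2 to each $u_{V_i}$, with parameter $m$. For $N$ large the neighborhoods $\mathcal U_i$ are disjoint, because $V_i\cap V_{i'}\subset\Sigma$. On their union we obtain $\Phi$ with
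$$P_p(\omega_\Phi)\le c+C/m,\qquad\Phi\le1-\rho_\Sigma/m.$$

Put $\Lambda=C_1(\log m)^k$, where $C_1$ is fixed below. By (6.1) and Theorem 3.1(b), $\tau\ge e^{-Cm\Lambda}$ on $V_i\cap\{\rho_\Sigma\le3m\Lambda\}$. Hence, for $C_2$ large, the tube
$$\mathcal T=\{\rho_{\mathcal N_p}>C_2m\Lambda\}$$
satisfies $\mathcal T\cap\{\rho_\Sigma<2m\Lambda\}\subset\bigcup\mathcal U_i$.

On $\mathcal T\cap\{d_\Sigma\ge r/2\}$ we have $\Phi\ge-C$, with $C$ independent of $m$ and $C_1$. Fix $K$ so that $\Phi>\phi'-K$ where $r/2\le d_\Sigma<r$. By (6.1), we can then fix $C_1$ so that
$$\phi'-K>1-\rho_\Sigma/m\quad\text{wherever }m\Lambda<\rho_\Sigma<\infty.$$
For large $m$, the formulas
$$v=\begin{cases}\Phi,&d_\Sigma>r/2,\\ \max(\Phi,\phi'-K),&d_\Sigma<r,\ \rho_\Sigma<2m\Lambda,\\ \phi'-K,&\rho_\Sigma>m\Lambda\end{cases}$$
therefore agree on overlaps. They define a function on $\mathcal T$ with $P_p(\omega_v)\le c+C/m$.

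We have $v\ge\phi_{p-1}-C$ everywhere on $\mathcal T$. We also have $v\le\phi_{p-1}+C\Lambda$. This is clear in the third region, and elsewhere $v\le1$ and $\phi_{p-1}\ge-C\Lambda$.

Now take $m=2^j$. Apply Lemma 6.1 with $Y=\mathcal N_p$, $\phi=\phi_{p-1}$ and $R_j=C2^jj^k$. The sum in that lemma is $O(j^{k+1})$, and $j\le C\ell_{\mathcal N_p}$ on $\{\rho_{\mathcal N_p}>R_j\}$. Away from $\mathcal N_p$, use $\phi_p\ge\psi_p$. ∎

### 6.3. A Harnack inequality

**Proposition 6.3.** *If $y$ is a point of $\mathcal N_p$ nearest to $x\in X$, then*
$$\phi_p(x)\ge C\phi_p(y)-C.$$

*Proof.* We may assume $x\notin\mathcal N_p$ and $\phi_p(y)>-\infty$. Put
$$\rho=\rho_{\mathcal N_p}(x),\qquad a=1-\phi_p(y),\qquad m=\frac{\rho}{C_1a},$$
with $C_1$ large. If $m$ is below any fixed constant, then $\phi_p(x)\ge\psi_p(x)\ge-C\rho\ge-Ca$. So we may assume that $m$, and hence $\rho$, is large.

Apply Theorem 3.1 with $V=X$, $\Sigma=\varnothing$ and $w=\phi_p$. By (b), $\tau(y)\ge e^{-Cma}\ge e^{-\rho/2}$. Since $|\nabla\tau|\le C$ and $\operatorname{dist}(x,y)=e^{-\rho}$, it follows that $\tau(x)\ge e^{-\rho}$.

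For $t=C_2/m$ with $C_2$ large, the function $\frac{1-t}m\log\tau+t\psi_p$ is a nonpositive $P_p$-subsolution. So it lies below $\phi_p$. At $x$ this gives $\phi_p(x)\ge-C\rho/m=-CC_1a$. ∎

### 6.4. Proof of the main theorem

*Proof of Theorem 1.1.* Let $Z_p=\{\phi_p=-\infty\}\subset\mathcal N_p$. Let $k_p$ be the number of $q\in\{1,\dots,p\}$ with $\dim Z_q=q$. We prove by induction that $Z_p$ is a finite union of null subvarieties and that
$$\phi_p\ge-C\ell_{Z_p}^{k_p}.\tag{6.2}$$
For $p=0$ this is trivial. Assume it for $p-1$, and write $k'=k_{p-1}$.

Let $Z$ be the union of $Z_{p-1}$ and those components of $\mathcal N_p$ on which $\phi_p\equiv-\infty$. Then $Z\subset Z_p$.

Let $V$ be any other component of $\mathcal N_p$, of dimension $q\le p$. The restriction $\phi_p|_V$ is a $Q$-subsolution on $V$. By Theorem 5.1,
$$\phi_p\ge\phi_{q-1}-C\ge\phi_{p-1}-C\quad\text{on }V.\tag{6.3}$$
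This holds at singular points too, since it is an inequality between quasi-psh functions on the resolution.

Take $x\notin Z$. If $d_{\mathcal N_p}(x)\ge d_Z(x)/2$, Proposition 6.2 gives
$$\phi_p(x)\ge-C\ell_Z(x)^{k'+1}.\tag{6.4}$$
Otherwise a nearest point $y\in\mathcal N_p$ has $d_Z(y)\ge d_Z(x)/2$. Then (6.3), the induction hypothesis and Proposition 6.3 again give (6.4). Therefore $Z_p=Z$. If $\dim Z_p=p$, this proves (6.2).

If $\dim Z_p<p$, apply Proposition 4.3 with $p-1$ and $Y=Z_p\cup\mathcal N_{p-1}$. By (6.4), $\phi_p$ is bounded on $\{d_Y\ge r/2\}$. So for $K$ large, replacing $\phi_p$ by $\max(\phi_p,\phi'-K)$ on $\{d_Y<r\}$ gives a nonpositive $P_p$-subsolution. By maximality, $\phi_p\ge\phi_{p-1}-C$. This proves (6.2) with $k_p=k'$.

Finally, Theorem 5.1 with $V=X$ gives $\phi_{n-1}-C\le u\le\phi_{n-1}$. Thus $Z_\infty=Z_{n-1}$. Each $q$ counted in $k_{n-1}$ is the dimension of a null subvariety in $Z_\infty$, so $k_{n-1}\le k$. ∎

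*Proof of Corollary 1.3.* The flow exists for all time [3]. For small $\varepsilon$, the function $e^{\varepsilon\rho_{Z_\infty}}$ is integrable. So Theorem 1.1 and (6.1) give
$$\int_Xe^{-mu}\chi^n\le e^{Cm(\log m)^k}.$$
By the last assertion of Theorem 3.1, applied to $u$ with $p=n$, the function $v=\frac1m\log\tau$ is smooth and satisfies
$$-C(\log m)^k\le v\le0,\qquad Q(\omega_v)\le c+C/m.$$
The maximum principle gives $\varphi(t)\ge v-C-Ct/m$. Taking $m=t$ proves the lower bound.

Since $\int\dot\varphi\,\omega_\varphi^n=0$, the energy $\sum_{i=0}^n\int\varphi\,\omega_\varphi^i\wedge\omega^{n-i}$ is constant. Together with $\int\varphi\,\omega^n\ge\alpha^n\sup\varphi-C$, this gives $\sup\varphi\le C-n\inf\varphi$. ∎

## 7. Null curves and examples

We now prove Theorem 1.2. When $\dim\operatorname{Null}_J=1$, the proof of Theorem 1.1 gives $u\ge\phi_1-C$, and $u\ge-C\ell_Y$ near $Y$.

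### 7.1. Trivial holonomy

Suppose that $g$ descends to $Y$. By Łojasiewicz's inequality it is Hölder continuous there, say with exponent $\gamma\le1$. After subtracting a constant, extend it to a $\gamma$-Hölder function $\phi\le0$ on $X$.

Let $\Sigma=Y_{\rm sing}$. Extending $g$ smoothly on an embedded resolution of $Y$ gives a function $\tilde g$ on $X\setminus\Sigma$ whose derivatives up to order three are at most $d_\Sigma^{-C}$.

Put $s=2^{-j}$, and let $A$ be large. The computation in Proposition 3.2 applies with the constant $s^{2A}$ in place of $t$. It gives $L$ and $N$ such that
$$\Phi=\tilde g+s\log F_\Sigma+s^{-L}F_Y$$
satisfies
$$P_1(\omega_\Phi)\le c+Cs,\qquad|\Phi-\phi-s\log F_\Sigma|\le s$$
on $\{d_\Sigma>s^{2A},\ d_Y<s^N\}$, for $j$ large.

Near a point $a\in\Sigma$, the function $\Psi=g(a)+K|z|^2+As\log s$ is a subsolution for a fixed large $K$. On $\{d_\Sigma<s^{1/\gamma}\}$ we have $|\Psi-\phi-As\log s|\le Cs$. By (2.3), if $A$ is large, then
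$$\Phi>\Psi\ \text{ where }s^{2/\gamma}<d_\Sigma<s^{1/\gamma},\qquad\Phi<\Psi\ \text{ where }s^{2A}<d_\Sigma<s^A.$$
Taking the maximum in between, we glue $\Phi$ and $\Psi$ into a function $v_j$ on $\{d_Y<s^N\}$ with $|v_j-\phi|\le Cj2^{-j}$.

Lemma 6.1 applies with $R_j=Cj$. Since $\sum j2^{-j}<\infty$, the function $\phi_1$ is bounded near $Y$. Hence so is $u$.

### 7.2. Nontrivial holonomy

Put $\theta=\omega-\chi/c$, so that $u$ is $\theta$-psh. For $y\in M_i$ and large $R$, define
$$U^R(y)=\sup_{B(f(y),e^{-R})}u-g(y),\qquad a_i(R)=\sup_{M_i}U^R,$$
and
$$\varepsilon_i(R)=a_i(R/4)-a_i(4R)+1/R.$$
The $a_i$ are nonincreasing, and $a_i(R)\ge-C\log R$ by Theorem 1.1. We claim
$$|U^R-a_i(R)|\le C\varepsilon_i(R)\quad\text{on }M_i.\tag{7.1}$$

Cover $M_i$ by finitely many discs $D_\nu'\Subset D_\nu$, where $f(\overline{D_\nu})$ lies in a coordinate ball on which $\theta=dd^ch_\nu$. On $D_\nu$ set
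$$U_\nu^R(y)=\sup_{|\xi|\le e^{-R}}(u+h_\nu)(f(y)+\xi)-h_\nu(f(y))-g(y).$$
By (1.1), this is subharmonic in $y$. It is convex and nonincreasing in $R$, and
$$U^{R+C}-Ce^{-R}\le U_\nu^R\le U^{R-C}+Ce^{-R}.\tag{7.2}$$

Write $\varepsilon=\varepsilon_i(R)$ and $a=a_i(R/4)+1/R$. For $R'\ge R/2$, the function $a-U_\nu^{R'}$ is nonnegative and superharmonic. At some point of $M_i$ we have $a-U^{4R}\le2\varepsilon$. Apply the weak Harnack inequality along chains of discs. By (7.2), each change of disc decreases $R'$ by a bounded amount. We obtain
$$\|a-U_\nu^{3R}\|_{L^1(D_\nu')}\le C\varepsilon\quad\text{for all }\nu.$$
By convexity in $R$, for each fixed $C_1$,
$$0\le U_\nu^{2R-C_1}-U_\nu^{2R+C_1}\le\frac CR\,(a-U_\nu^{3R}).$$
With (7.2), this shows that $U_\nu^{2R}-U_{\nu'}^{2R}$ has $L^1$ norm at most $C\varepsilon/R$ on $D_\nu'\cap D_{\nu'}'$. For a partition of unity $\vartheta_\nu$ subordinate to the $D'_\nu$, it follows that
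$$\sum_\nu\int\vartheta_\nu\,dd^cU_\nu^{2R}=\sum_{\nu,\nu'}\int\vartheta_{\nu'}\big(U_\nu^{2R}-U_{\nu'}^{2R}\big)\,dd^c\vartheta_\nu\le\frac{C\varepsilon}R.$$

Each $y\in M_i$ is the center of a disc of fixed radius on which some $\vartheta_\nu\ge C^{-1}$. On that disc, $U_\nu^{2R}$ has Riesz mass at most $C\varepsilon/R$ and mean at least $a-C\varepsilon$. By Jensen's formula, its mean on the circle of radius $e^{-2R}$ about $y$ is also at least $a-C\varepsilon$. Hence $U^R(y)\ge a-C\varepsilon$, which proves (7.1).

Put $\varepsilon(R)=\sum_i\varepsilon_i(R)$. If $y\in M_i$ and $y'\in M_{i'}$ have the same image in $Y$, then (7.1) gives
$$|g(y)+a_i(R)-g(y')-a_{i'}(R)|\le C\varepsilon(R).\tag{7.3}$$
Nontrivial holonomy means that the finite linear system $g(y)+a_i=g(y')+a_{i'}$ has no solution. Therefore $\varepsilon(R)\ge C^{-1}$ for all large $R$.

The sum of the $\varepsilon(16^l)$ telescopes, so
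$$C^{-1}L-C\le-\sum_ia_i(4\cdot16^L)=\sum_{l\le L}\varepsilon(16^l)+O(1)\le CL.$$
In particular, some $l\in(L,2L]$ has $\varepsilon(16^l)\le C$. For that $l$, (7.3) and the connectedness of $Y$ show that the numbers $a_i(16^l)$ differ from one another by at most $C$. By monotonicity,
$$\max_ia_i(16^{2L})\le-C^{-1}L+C.$$
This gives $u\le-C^{-1}\ell_Y+C$ near $Y$, and completes the proof of Theorem 1.2. ∎

### 7.3. Examples

**Example 7.1 (A nodal null curve).** Take an irreducible nodal cubic in $\mathbb P^2$. Identify its smooth locus with $\mathbb C^*$ so that $1$ is a flex. Blow up twelve distinct points $x_1,\dots,x_{12}\in\mathbb C^*$, and call the resulting surface $X$. Let $\Gamma=3H-\sum E_i$ be the strict transform of the cubic, and put
$$L=H+\Gamma=4H-\sum E_i.$$
Then $L^2=4$ and $L\cdot\Gamma=0$. Every other irreducible curve $V$ has $L\cdot V>0$, since $H\cdot V\ge0$, $\Gamma\cdot V\ge0$ and $\Gamma\cdot E_i=1$.

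Choose a Kähler class $\beta$ with $\beta^2=4$, and set $\alpha=\beta+c_1(L)$. Then $\alpha^2=2\alpha\cdot\beta$, so $c=1$ and $\mathcal J(V)=L\cdot V$ for curves $V$. The pair is semistable, with $\operatorname{Null}_J=\Gamma$.

The holonomy is trivial exactly when $L|_\Gamma$ has a continuous metric that is flat on the normalization. This happens exactly when its gluing parameter at the node has modulus one. Since $L|_\Gamma=\mathcal O(12[1]-\sum[x_i])$, that parameter is $(x_1\cdots x_{12})^{\pm1}$. By Theorem 1.2, for all choices of $\omega$ and $\chi$,
$$u\in L^\infty(X)\iff|x_1\cdots x_{12}|=1.$$
In all other cases, $-u$ is comparable to $\log|\log\operatorname{dist}(\cdot,\Gamma)|$ near $\Gamma$.

**Example 7.2 (Higher dimensions).** Start from an unbounded case of Example 7.1, and let $n\ge3$. On $X\times\mathbb P^{n-2}$ take the forms $\omega+\omega_{FS}$ and $\chi+\omega_{FS}$. Their constant is $c=n-1$.

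Adding $\omega_{FS}$ to the forms on $X$ from Section 2.3 gives Kähler forms with $Q<n-1$ and $P_{n-2}\le n-2$, whose classes converge to the given one. So the pair is semistable, and all its null subvarieties are divisors.

The pullback of $u$ is a $Q$-subsolution, so it is the weak solution by Theorem 5.1. Thus $Z_\infty=\Gamma\times\mathbb P^{n-2}$ and $k=1$, and the bound of Theorem 1.1 is attained.
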